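\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,bm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ue}{U_{\mathrm{eff}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bS}{\bm{S}}
\newcommand{\mm}{\bm{m}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\ee}{\bm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\spec}{\mathrm{spec}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{coro}[Thm]{Corollary}

\begin{document}

\title{Thermodynamic stability of Lieb's ferrimagnetism in the
Holstein--Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
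\maketitle

\begin{abstract}
The ground state of the half-filled Holstein--Hubbard model on a finite
bipartite lattice $\Lambda=A\cup B$ is known to have spin
$\frac12\big||A|-|B|\big|$ if the effective Coulomb interaction is positive
definite. We prove a version of this spin formula for all states with excess
energy $o(|\Lambda|)$. On arbitrary connected lattices of bounded degree, we
find their largest possible spin up to $o(|\Lambda|)$ and show that each of
them carries Lieb's moment on every fixed length scale. On periodic lattices,
every ergodic ground state of the infinite system is collinear and has exactly
Lieb's moment, up to and including the critical electron-phonon coupling.
\end{abstract}

\section{Introduction and results}

Lieb's theorem \cite{Lieb} is one of the few exact results on magnetism of
itinerant electrons: the half-filled Hubbard model on a connected bipartite
lattice $\Lambda=A\cup B$ has a single ground state multiplet, of spin
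$\frac12\big||A|-|B|\big|$. Shen, Qiu and Tian deduced ferrimagnetic long range
order from it \cite{Shen}. Lieb's spin-reflection positivity was brought to
electron-phonon systems by Freericks and Lieb \cite{FL}. Miyao
\cite{Miyao1,Miyao2} then obtained Lieb's conclusion for the Holstein--Hubbard
model with positive definite effective Coulomb interaction, and later for wider
classes of models \cite{Miyao3,Miyao4}.

These theorems describe the exact ground state in finite volume. A macroscopic
system does not distinguish it from other states with excess energy
$o(|\Lambda|)$, and all of these give ground states in the infinite volume
limit. Thus the theorems bound the spontaneous magnetization only from below.
They leave room for infinite volume ground states with a larger moment, with
canted spins, or with no order at all.

In this paper we exclude these possibilities. We prove a stable form of the spin
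formula of \cite{Miyao2} on general lattices (Theorem \ref{Main}), and use it to
find the magnetic structure of all periodic ground states (Theorem \ref{Inf})
and the spontaneous magnetization (Corollary \ref{Mag}). The closest work known
to us is that of Fauseweh \cite{Fau}. To rule out superconductivity in the
Hubbard model, he applies spin-reflection positivity to states whose
\emph{total} excess energy tends to zero. For the Hubbard model in a staggered
field there is also a Lee--Yang theorem \cite{RMZT}; we know of no counterpart
with phonons. Our main idea is that, to first order, a spin-invariant local
perturbation of \emph{either sign} can be imitated by reweighting the auxiliary
Gaussian field of the model. Reweighting does not destroy positivity.

Let $\Lambda$ be a finite set with $N=|\Lambda|$ sites. Let $c_{x\sigma}$ and
$b_x$ be the electron and phonon annihilation operators, and put
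$T_{xy}=\sum_\sigma c_{x\sigma}^*c_{y\sigma}$, $n_x=T_{xx}$ and $q_x=n_x-1$.
The Hamiltonian is $H=K+H_1$, where
\begin{align}
K&=\sum_{x,y}t_{xy}T_{xy},\\
H_1&=\frac12\sum_{x,y}U_{xy}q_xq_y+\sum_{x,y}g_{xy}q_x(b_y^*+b_y)
+\omega\sum_xb_x^*b_x .
\end{align}
Here $t$ is Hermitian, $U$ and $g$ are real symmetric, and $\omega>0$. The
operator $H$ acts on the product $\mathfrak E\otimes\mathfrak P$ of the electron
and phonon Fock spaces. Its lowest eigenvalue is denoted by $E$. The effective
Coulomb interaction is the matrix
\begin{align}
\Ue=U-\frac2\omega g^2 .
\end{align}

A pair $\{x,y\}$ with $t_{xy}\ne0$ is a \emph{bond}, and distances are measured
along bonds. We consider a family of systems with the same $\omega$ which
satisfy the following conditions with a common constant $\kappa\ge1$.
\begin{itemize}
\item[{\bf (A. 1)}] $\Lambda$ is connected, and $|t_{xy}|\ge1/\kappa$ on every
bond.
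\item[{\bf (A. 2)}] $\Lambda$ is a disjoint union $A\cup B$, and every bond joins
$A$ to $B$.
\item[{\bf (A. 3)}] $\sum_y(|t_{xy}|+|U_{xy}|+|g_{xy}|)\le\kappa$ for all $x$.
\item[{\bf (A. 4)}] The family satisfies one of the following.

(a) $\Ue\ge1/\kappa$.

(b) $\Ue\ge0$ and $U\ge1/\kappa$. Moreover, for each $\eps>0$ there is an $\ell$
such that every $\Lambda$ has a partition into connected cells of at most $\ell$
sites with $\sum(|t_{xy}|+|U_{xy}|+|g_{xy}|)\le\eps N$, the sum being over $x,y$
in different cells.
\end{itemize}

\begin{rem}{\rm
\begin{itemize}
\item[(i)] In \cite{Miyao2} the phonons couple to $n_x$, and $g$ has constant
row sums. At half-filling, a shift of the $b_x$ turns that model into ours, up
to a constant. So case (a) is the hypothesis of \cite{Miyao2} with constants
uniform in the volume. We also allow odd $N$ and complex $t$.
\item[(ii)] The partition in (b) exists for the periodic lattices below. For
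$U_{xy}=U_0\delta_{xy}$ and $g_{xy}=g_0\delta_{xy}$ with $U_0>0$, case (b)
includes the critical coupling $|g_0|=\sqrt{\omega U_0/2}$.
\item[(iii)] We will see that $E$ is attained at half-filling. Our results hold
on the whole Fock space, and hence for half-filled states. $\diamondsuit$
\end{itemize}}
\end{rem}

Let $\bS_x=(S^{(1)}_x,S^{(2)}_x,S^{(3)}_x)$ be the spin at $x$, with
$S_x^{(+)}=c_{x\uparrow}^*c_{x\downarrow}$, and let $\bS_D=\sum_{x\in D}\bS_x$.
Put $\gamma_x=1$ on $A$ and $\gamma_x=-1$ on $B$. Writing $\partial D$ for the
set of bonds between $D$ and $D^c=\Lambda\setminus D$, we define
\begin{align}
\cS(D)=\frac12\sum_{x\in D}\gamma_x,\qquad
S_*(\eta)=\max_{|\partial D|\le\eta N}\big(|\cS(D)|+|\cS(D^c)|\big).
\end{align}
Thus $S_*(0)=\frac12\big||A|-|B|\big|$ is Lieb's value. The number $S_*(\eta)$
is the value one can reach by cutting $\eta N$ bonds and aligning the moments of
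the two parts. We write $\rho(X)$ for the expectation of $X$ in a state $\rho$,
which may be mixed.

\begin{Thm}\label{Main}
Assume {\bf (A. 1)}--{\bf (A. 4)}. For all $\eps>0$ and $R\ge1$ there is a
$\delta>0$ such that, if $N\ge1/\delta$, every state $\rho$ with
$\rho(H)\le E+\delta N$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] $|\rho(\bS_\Lambda)|\le S_*(\eps)+\eps N$.
\item[{\rm (ii)}] For every partition of $\Lambda$ into sets $V$ of diameter at
most $R$,
\begin{align}
\sum_V\frac{|V|}N\,\frac{\rho(\bS_V^2)}{|V|^2}
\ge\Big(\frac{S_*(\delta)}N\Big)^2-\eps .
\end{align}
\end{itemize}
The bound {\rm (i)} is optimal: for each $\eta\ge0$ there is a half-filled state
with $|\rho(\bS_\Lambda)|\ge S_*(\eta)$ and $\rho(H)\le E+4\kappa\eta N$.
\end{Thm}

\begin{rem}{\rm
By (i), a total spin above $S_*(\eps)+\eps N$ costs an energy proportional to the
volume. By (ii), so does a reduction of the local moment. The uniformity in
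{\bf (A. 4)} is needed. On the Lieb lattice with $g=0$ and
$U_{xy}=N^{-1}\delta_{xy}$, Lieb's theorem holds in each volume, but filling the
flat band at random costs $O(1)$ and violates (ii). $\diamondsuit$}
\end{rem}

Next, let $\mathbb L=\mathbb Z^d\times\Gamma$ be a lattice with finite unit cell
$\Gamma$. We call a system on $\mathbb L$ \emph{periodic} if
\begin{itemize}
\item $\gamma,t,U,g$ are invariant under $\mathbb Z^d$;
\item $t$ has finite range, and its bonds connect $\mathbb L$ and join $A$ to
$B$;
\item $U$ and $g$ have absolutely summable rows, $\Ue\ge0$, and $U\ge c>0$.
\end{itemize}
The periodized systems on the tori $(\mathbb Z/L\mathbb Z)^d\times\Gamma$, with
Hamiltonians $H_L$ and ground state energies $E_L$, satisfy
{\bf (A. 1)}--{\bf (A. 4)} for large $L$. For (b), use the connected components
of large cubes. A set $D$ splits at most $C|\partial D|$ unit cells, so
\begin{align}
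sN\le S_*(\eta)\le(s+C\eta)N,\qquad s=|\cS(\Gamma)|/|\Gamma| .\label{Per}
\end{align}

A translation invariant, locally normal state $\rho$ on the even observables of
the infinite system is a \emph{ground state} if it has minimal energy density.
This means that its restrictions to boxes satisfy $\rho(H_L)=E_L+o(L^d)$. It is
\emph{ergodic} if it is extremal among translation invariant states. States with
a larger period are covered by enlarging $\Gamma$.

\begin{Thm}\label{Inf}
Let $\rho$ be an ergodic ground state of a periodic system. Then there are a unit
vector $\ee\in\mathbb R^3$ and numbers $\nu_x\ge0$ such that
\begin{align}
\rho(\bS_x)=\gamma_x\nu_x\,\ee\quad(x\in\mathbb L),\qquad
\rho(\bS_\Gamma)=\frac{|A\cap\Gamma|-|B\cap\Gamma|}2\,\ee .
\end{align}
\end{Thm}

In particular, if $s>0$, then every ergodic ground state breaks the spin rotation
symmetry. If $s=0$, none is ferromagnetic.

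\begin{coro}\label{Mag}
Consider a periodic system. For each $\eps\in(0,1)$ there is an $h_0>0$ such
that, for $0<h\le h_0$ and $N\ge1/h_0$,
\begin{align}
\rho\big(H-hS^{(3)}_\Lambda\big)\le\inf\spec\big(H-hS^{(3)}_\Lambda\big)+\eps hN
\ \Longrightarrow\ \Big|\frac{\rho(S^{(3)}_\Lambda)}N-s\Big|\le\eps .
\end{align}
Hence the spontaneous magnetization at zero temperature is exactly $s$.
\end{coro}

\begin{rem}{\rm
\begin{itemize}
\item[(i)] The corollary applies to the ground states of $H+H'-hS_\Lambda^{(3)}$
whenever $\|H'\|\le\eps hN/2$. For example, $H'$ may contain non-bipartite
hopping or site potentials, or may make $\Ue$ negative, with a strength
independent of the volume.
\item[(ii)] We obtain no useful estimate of $\delta$ in terms of $\eps$. In
particular, we do not prove a magnetization plateau. Nor do we prove that the
ergodic ground state is unique up to rotations. $\diamondsuit$
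\end{itemize}}
\end{rem}

\section{Proofs}

We write $\mm_x=\gamma_x\bS_x$. Constants $C$ do not depend on the member of the
family. Every site lies on at most $\kappa^2$ bonds. In Sections \ref{Prel} and
\ref{Energy}, $\Lambda$ need not be connected.

\subsection{Preliminaries: positivity and the Gaussian field}\label{Prel}

Following \cite{Lieb}, we identify $\mathfrak E$ with the operators $W$ on the
spinless Fock space over $\Lambda$, with the Hilbert--Schmidt inner product. If
$a_x$ are the spinless annihilation operators and $\Theta$ is the parity, we set
$c_{x\uparrow}W=\Theta a_xW$ and $c_{x\downarrow}W=\gamma_x\Theta Wa_x$. Then,
for a bond $\{x,y\}$,
\begin{align}
&T_{xy}W=\{a_x^*a_y,W\},\qquad q_xW=[a_x^*a_x,W],\qquad
2S_x^{(3)}W=\{a_x^*a_x-\tfrac12,W\},\nonumber\\
&\gamma_xS_x^{(+)}W=a_x^*Wa_x,\qquad\gamma_xS_x^{(-)}W=a_xWa_x^* .\label{Matrix}
\end{align}
We call $zT_{xy}+\bar zT_{yx}$ a \emph{bond operator}. The antiunitary map
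$J:W\mapsto W^*$ commutes with the bond operators, with $iq_x$, and with
$\bS_x\cdot\bS_y$.

Let $\mathcal H^\circ$ be the half-filled subspace on which $S_D^{(1)}=\cS(D)$ for
each connected component $D$ of $\Lambda$. An operator is \emph{conserving} if it
commutes with the electron number and with these $S_D^{(1)}$. The identity matrix
$\one$ is a N\'eel state: $q_x\one=0$ and $m_x^{(1)}\one=\frac12\one$. Hence
$\one\otimes\Omega\in\mathcal H^\circ$, where $\Omega$ is the phonon vacuum.

Let $\mathcal P$ be the cone of maps $\Phi:W\mapsto\sum_iv_iWv_i^*$. Such a map
satisfies $\|\Phi\|\le\sum_i\mathrm{Tr}\,v_iv_i^*=\la\one,\Phi\one\ra$. We write
$X\preceq\hat X$ if $X=\sum_ic_i\Phi_i$ and $\hat X=\sum_i\hat c_i\Phi_i$ with
$\Phi_i\in\mathcal P$ and $|c_i|\le\hat c_i$. Absolutely convergent integrals are
allowed in place of sums. This relation is preserved by sums and products, and
\begin{align}
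X\preceq\hat X\ \Longrightarrow\ \|X\|\le\la\one,\hat X\one\ra .\label{Dom}
\end{align}

A \emph{letter} in a set of sites is an element of the unital algebra generated
by the $q_y$, the $S_y^{(\pm)}$, and the $T_{yz}$ on bonds, all within that set.

\begin{lemm}\label{Hat}
For each letter $X$ in a ball of radius $r$ there is a conserving letter
$\hat X\succeq X$ in the same ball with $\|\hat X\|\le C_r\|X\|$.
\end{lemm}
{\it Proof.} A bond operator $X$ is a linear combination of the conserving
operators $e^{jX}\in\mathcal P$, $0\le j\le4$. Likewise, $q_y$ is a combination
of $e^{\pm iq_y}\in\mathcal P$. Also $S_y^{(\pm)}\preceq2m_y^{(1)}$. Now expand a
general letter in a basis consisting of monomials. The bound is uniform because
there are finitely many types of balls. $\Box$
\medskip

We next recall the representation behind the absence of a sign problem for
$\Ue\ge0$; see \cite{KSS,HKY}. Let $w_x$ be Brownian motions, and let $p_x$ be
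centered Ornstein--Uhlenbeck processes with covariance $e^{-\omega|s-s'|}$, all
independent. On $[0,\beta]$, put
\begin{align}
\theta(s)=\Ue^{1/2}w(s)+\omega^{-1}g\,p(s).
\end{align}
The covariance of $d\theta$ is the operator
\begin{align}
(\mathsf C\phi)(s)=U\phi(s)-g^2\int_0^\beta e^{-\omega|s-s'|}\phi(s')\,ds' .
\end{align}
By {\bf (A. 3)}, it is uniformly bounded on $L^1$ and on $L^2$ of
$\Lambda\times[0,\beta]$. For a piecewise continuous family $K(s)$ of electron
operators, not necessarily self-adjoint, set
\begin{align}
\cU(s,s')=e^{i\theta(s)\cdot q}\ \mathrm T\exp\Big(-\int_{s'}^s
e^{-i\theta(v)\cdot q}K(v)e^{i\theta(v)\cdot q}\,dv\Big)\ e^{-i\theta(s')\cdot q}.
\label{DefU}
\end{align}
If $K(s)$ is a real combination of bond operators and of the $S_x^{(3)}$, then
(\ref{Matrix}) shows that $\cU$ has the form $W\mapsto vWv^*$.

\begin{lemm}\label{FK}
Let $\Phi=\cU(\beta,s_n)X_n\cdots\cU(s_2,s_1)X_1\cU(s_1,0)$ with electron
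operators $X_i$. Let $\Psi$ be the same product with
$\mathrm T\exp(-\int(K(v)+H_1)dv)$ in place of $\cU$. For bounded $f$, put
$\Omega_f=f(i(b^*-b))\Omega$. Then, as operators on $\mathfrak E$,
\begin{align}
\la\Omega_f,\Psi\Omega_f\ra=\Ex\big[\overline{f(p(\beta))}f(p(0))\,\Phi\big].
\label{FKeq}
\end{align}
For $f=1$ and a complex step function $\phi$, inserting $e^{\int\phi\cdot d\theta}$
in the expectation amounts to replacing $K(s)$ by
$K(s)-i(\mathsf C\phi)(s)\cdot q$ and multiplying by
$\exp(\frac12\int\phi\cdot\mathsf C\phi)$.
\end{lemm}
{\it Proof.} Expand in powers of $K$ and insert joint eigenprojections of the
$q_x$. It remains to show, for a numerical step function $q(s)$, that
\[
\la\Omega_f,\mathrm Te^{-\int H_1(q(s))ds}\,\Omega_{f'}\ra
=\Ex\big[\overline{f(p(\beta))}f'(p(0))\,e^{i\int q\cdot d\theta}\big].
\]
For $f(p)=e^{ik\cdot p}$ and $f'(p)=e^{ik'\cdot p}$, both sides equal their common
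value at $q=0$ times
\[
\exp\Big(-\frac12\int q\cdot\mathsf Cq
+\int q(s)\cdot g\big(e^{-\omega(\beta-s)}k+e^{-\omega s}k'\big)ds\Big).
\]
Such functions are total. The last assertion is the formula for the exponential
moment of a Gaussian variable. $\Box$

\subsection{An energy inequality}\label{Energy}

We say that $Z=\sum_xZ_x$ is \emph{admissible of range $r$} if each $Z_x$
\begin{itemize}
\item is self-adjoint, has norm at most $r$, and commutes with $J$ and all $q_y$;
\item lies in the unital algebra generated by the bond operators within distance
$r$ of $x$, together with the $q_y$ within that distance in case (a).
\end{itemize}
For $\bm h_x\in\mathbb R^3$ with $|\bm h_x|\le2$, let $h_x^\perp$ be the length of
$(h_x^{(1)},h_x^{(2)})$, and put
\begin{align}
Y=Z+\sum_x\bm h_x\cdot\mm_x,\qquad
Y^+=Z+\sum_x\big(h_x^\perp m_x^{(1)}+h_x^{(3)}m_x^{(3)}\big).
\end{align}

\begin{Prop}\label{Key}
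Let $\mathcal K$ be the whole Hilbert space or, if all $h_x^{(3)}$ vanish, the
subspace $\mathcal H^\circ$. For all $\eps>0$ and $r$ there is a
$\lambda_0\in(0,1]$ such that, for $0\le\lambda\le\lambda_0$,
\begin{align}
\inf\spec(H-\lambda Y)\ge
\inf\spec\big((H-\lambda Y^+)\restriction\mathcal K\big)-\eps\lambda N .
\end{align}
\end{Prop}

No sign condition is imposed on $Z$. Since $Z_x$ commutes with $J$, it is a
\emph{real} polynomial in the bond operators and, in case (a), the $iq_y$. As in
Lemma \ref{Hat}, we may assume that its degree is at most $k=k(r)$ and that its
coefficients are bounded. Let $0\le\lambda\le\tau\le1/4$, with $\tau$ small. In
this subsection, $C$ may depend on $r$, but not on $\tau$, $\lambda$ or $\beta$.

\medskip\noindent
{\it Separating the terms of $Z$ in time.}
Color the sites with at most $C$ colors so that $Z_x$ of equal color have disjoint
supports, and order products over $x$ color by color. Conjugation by a product
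$\prod_xe^{z_xZ_x}$ then enlarges supports by at most a constant distance $r_1$.
Let $B_x$ be the ball of radius $10(r+r_1+1)$ about $x$. Split $\Lambda$ into
$n_0\le C$ classes, within each of which the $B_x$ are disjoint.

Divide $[0,\beta]$ into \emph{slabs}, each consisting of $k$ \emph{windows} of
length $\tau$. Assign the classes to the slabs cyclically, and let $\beta$ be a
multiple of $n_0k\tau$. Let $\zeta_x(s)$ be $n_0$ in the slabs of the class of $x$
and $0$ elsewhere, and put
\begin{align}
\Xi(s)=\prod_x\exp\Big(\lambda Z_x\int_0^s(1-\zeta_x(v))\,dv\Big).
\end{align}
This operator commutes with $H_1$, and $\Xi(0)=\Xi(\beta)=1$. Substitute
$\psi=\Xi\tilde\psi$ in $\partial_s\psi=-(H-\lambda Y)\psi$. We find that
$e^{-\beta(H-\lambda Y)}$ is the imaginary time evolution generated by
\begin{align}
K(s)-\lambda\sum_x\zeta_x(s)Z_x+H_1,\qquad
K(s)=K-\lambda(Y-Z)-\sum_xV_x(s).\label{Stag}
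\end{align}
Here $V_x(s)$ is a letter within distance $r+r_1+1$ of $x$, and
$\|V_x(s)\|\le C\lambda\tau$. We also put
\begin{align}
K^+(s)=K-\lambda(Y^+-Z)-\sum_x\hat V_x(s).
\end{align}
By (\ref{Matrix}),
$h_x^{(1)}m_x^{(1)}+h_x^{(2)}m_x^{(2)}\preceq h_x^\perp m_x^{(1)}$. Expanding in
these terms and in the $V_x$, we see that the propagators (\ref{DefU}) of $K(s)$
and $K^+(s)$ satisfy $\cU\preceq\cU^+$.

\medskip\noindent
{\it Independent variables in the field.}
For a window $I$, let $\chi_I$ be the tent function of height one supported on
$I$. Let $1_y$ be the coordinate vector of the site $y$. Adding
\[
\big(\Ue^{1/2}U^{-1}1_y\,\chi_I,\ 2gU^{-1}1_y\,\chi_I\big)
\]
to $(w,p)$ adds $\chi_I$ to $\theta_y$ and leaves the other components of $\theta$
unchanged. In case (a) we also use $(\Ue^{-1/2}1_y\int_0^s1_I,\,0)$, which adds the
ramp $\int_0^s1_I$ to $\theta_y$. Call all these vectors $e_\alpha$.

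The Cameron--Martin norm of a combination of the $e_\alpha$ is controlled by the
$L^2$ norm of the derivative of its first component and the $H^1$ norm of its
second. So their Gram matrix is bounded by a constant depending only on $\tau$,
$\kappa$ and $\omega$. For small $\sigma_0=\sigma_0(\tau)>0$ we can therefore
write, in law,
\begin{align}
(w,p)=(w',p')+\sum_\alpha\xi_\alpha e_\alpha ,
\end{align}
where the $\xi_\alpha$ are centered Gaussian variables of variance $\sigma_0^2$,
independent of each other and of $(w',p')$. The values $p(0)$ and $p(\beta)$ do not
involve $\xi$. The weights
$G_a=\exp\big((a\cdot\xi-|a|^2/2)/\sigma_0^2\big)$ satisfy
\begin{align}
\Ex[G_a\,\varphi(\xi)]=\Ex[\varphi(\xi+a)],\qquad
G_aG_{a'}=e^{a\cdot a'/\sigma_0^2}G_{a+a'} .\label{Shift}
\end{align}

\medskip\noindent
{\it Insertions.}
A \emph{block} $j$ is the product of a ball $B_x$ and a slab of the class of $x$.
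A \emph{word} in $j$ is a sequence $X_n(s_n)\cdots X_1(s_1)$ of letters in $B_x$,
labeled by times $s_1\le\dots\le s_n$ in the slab. An \emph{insertion} is a sum or
integral of words with random coefficients. Given one insertion $\mathcal I_j$ for
each block, we define $\Phi[\mathcal I]$ multilinearly: place all letters in time
order, with the propagators $\cU$ between them. We define $\Phi^+[\mathcal I]$ in
the same way from $\cU^+$. Letters of different blocks in the same slab commute.

We write $\cO(\eta)$ for any insertion
\begin{align}
\cR=\int e^{\int\phi\cdot d\theta}\,X_n(s_n)\cdots X_1(s_1)\,d\mu,\qquad
\int\prod_i\big(b\|X_i\|\big)\,d|\mu|\le C_b\,\eta\quad(b\ge1).\label{Err}
\end{align}
Here $\mu$ is a deterministic complex measure on pairs consisting of a word and a
complex step function $\phi$, which is supported in the block and satisfies
$\|\phi\|_{L^2}\le C$. Replacing $\phi$, $X_i$ and $\mu$ by $\mathrm{Re}\,\phi$,
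$\hat X_i$ and $|\mu|$ gives an insertion $\hat\cR$, which is again $\cO(\eta)$.

All coefficients below depend only on the increments of $\theta$ and on the
$\xi_\alpha$ in their own block. Hence they do not depend on the $\xi_\alpha$ of
any other block. We write $\mathcal I_j\equiv\mathcal I_j'$ if replacing one by the
other leaves the expectation in (\ref{FKeq}) unchanged, for all such insertions in
the other blocks.

\begin{lemm}\label{Weight}
For each block $j$, with center $x$, there is a real function $F_j$ of the
$\xi_\alpha$ in $j$ such that, both for $\Phi$ and for $\Phi^+$,
\begin{align}
F_j\equiv\frac1{k\tau}\int_{\mathrm{slab}}Z_x(s)\,ds+\cO(\sqrt\tau),\qquad
F_j^2\equiv\cO(C_\tau).
\end{align}
Here $C_\tau$ may depend on $\tau$. If $K^+(s)$ is conserving, then so are the
letters in the error terms for $\Phi^+$.
\end{lemm}
{\it Proof.} We treat $\Phi$. The proof for $\Phi^+$ is the same, with the same
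$F_j$.

By (\ref{DefU}), adding a combination $u$ of tents to $\theta$ replaces $K(s)$ by
$e^{-iu(s)\cdot q}K(s)e^{iu(s)\cdot q}$. Adding the ramp at $(y,I)$ replaces $K(s)$
by $K(s)-iq_y1_I(s)$. We only use sites within distance $r$ of $x$. Then the change
of the generator is a letter in $B_x$, and the letters of other blocks are not
affected. By (\ref{Shift}), each such $G_a$ is equivalent to the Dyson series of
this change. Our $F_j$ will be a combination of these $G_a$ with $|a|\le C$. So the
claim about $F_j^2$ follows from (\ref{Shift}).

We first produce one generator in one window $I$. In case (a), the weight $G$ of the
ramp at $(y,I)$ gives
\begin{align}
\tau^{-1}(G-1)\equiv\tau^{-1}\int_Iiq_y(s)\,ds+\cO(\tau).\label{Gen1}
\end{align}
For a bond $\{y,z\}$, let $G_{a,a'}$ be the weight that adds $a\chi_I$ to
$\theta_y$ and $a'\chi_I$ to $\theta_z$. In the mixed difference, the constant term
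cancels, and so do the first order terms of all other bonds. Since $K(s)-K$ is
locally of order $\lambda\le\tau$, we obtain
\begin{align}
\tau^{-1}\big(G_{a,a'}-G_{a,0}-G_{0,a'}+1\big)
\equiv\tau^{-1}\int_I\big(c(s)T_{yz}(s)+\overline{c(s)}\,T_{zy}(s)\big)ds+\cO(\tau),
\label{Gen2}
\end{align}
where $c=-t_{yz}(e^{-ia\chi_I}-1)(e^{ia'\chi_I}-1)$. The mean of $c$ over $I$ is
$-2t_{yz}$ for $(a,a')=(2\pi,2\pi)$, and $-(1-4i/\pi)t_{yz}$ for
$(a,a')=(2\pi,\pi)$. Because $|t_{yz}|\ge1/\kappa$, real combinations of these two
choices with bounded coefficients give any prescribed bounded mean.

For a monomial in $Z_x$, we realize its $i$th factor from the right in the $i$th
window and multiply the weights. The Dyson series factorize over the windows. So
the product is equivalent to the concatenation of the main terms in (\ref{Gen1})
and (\ref{Gen2}), up to $\cO(\tau)$. Summing over monomials defines $F_j$.

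It remains to move all letters to the beginning of the slab, which we call time
$0$. Let $X=T_{yz}$ and $\vartheta=\theta_y-\theta_z$, or let $X=q_y$ and
$\vartheta=0$. Then $e^{-i\theta\cdot q}Xe^{i\theta\cdot q}=e^{-i\vartheta}X$.
Differentiating $e^{i\vartheta(s)}X(s)$ with respect to its position in
(\ref{DefU}), we get the pathwise identity
\begin{align}
X(s)=e^{i(\vartheta(0)-\vartheta(s))}X(0)
+\int_0^se^{i(\vartheta(v)-\vartheta(s))}\,[K(v),X](v)\,dv .
\end{align}
It is valid if no letter of the same block stands between the two positions. The
integral is $\cO(\tau)$. Moreover,
\begin{align}
e^{i\alpha}-1=\frac1{2\pi}\oint_{|z|=\tau^{-1/2}}\frac{e^{z\alpha}}{z(z-i)}\,dz .
\end{align}
For $\alpha=\vartheta(0)-\vartheta(s)$, this is a mixture of exponentials
$e^{\int\phi\cdot d\theta}$ with $\|\phi\|_{L^2}^2\le2k$ and total variation at most
$2\sqrt\tau$. Hence $X(s)=X(0)+\cO(\sqrt\tau)$.

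Move the letters one at a time, starting with the earliest. Each term of the
resulting telescoping sum contains one error factor. This gives
$F_j\equiv Z_x(0)+\cO(\sqrt\tau)$. The same argument gives
$Z_x(s)=Z_x(0)+\cO(\sqrt\tau)$ for all $s$ in the slab. Finally, all letters used
were built from $T_{yz}$, $q_y$ and the generator, which proves the last assertion.
$\Box$

\begin{flushleft}
{\it Completion of the proof of Proposition \ref{Key}}
\end{flushleft}
Let $\cD_j$ be the Dyson series of $\mathrm T\exp(\lambda n_0\int Z_x(s)ds)$ over the
slab of $j$. By (\ref{Stag}) and Lemma \ref{FK}, $\Phi[\cD]$ represents
$e^{-\beta(H-\lambda Y)}$. Put $\lambda'=\lambda n_0k\tau$ and
$\eta=\lambda\tau^{3/2}$. We take $\lambda$ so small that
$(1+C_\tau)\lambda'^2\le\eta$. By Lemma \ref{Weight},
\begin{align}
\cD_j\equiv1+\lambda'F_j+\cR_j,\qquad\cR_j=\cO(\eta).
\end{align}
Define
\begin{align}
\mathcal M_j=1+\lambda'F_j+\tfrac12\lambda'^2F_j^2+\hat\cR_j .
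\end{align}
Since $|1+v|\le1+v+v^2/2$ for real $v$, we have
$\Phi[1+\lambda'F+\cR]\preceq\Phi^+[\mathcal M]$ for every realization of the field.
So (\ref{Dom}) gives, for unit vectors $\psi\in\mathfrak E$,
\begin{align}
\la\psi\otimes\Omega_f,\,e^{-\beta(H-\lambda Y)}\,\psi\otimes\Omega_f\ra
\le\|f\|_\infty^2\ \Ex\,\la\one,\Phi^+[\mathcal M]\one\ra .\label{Lower}
\end{align}

We now use Lemma \ref{Weight} in the opposite direction. For $\Phi^+$, it gives
$\mathcal M_j\equiv\cD_j+\cR_j'$ with $\cR_j'=\cO(\eta)$. Expand over the set
$\mathcal J$ of blocks in which $\cR_j'$ is chosen, and fix a word and a function
$\phi_j$ in each of them. The $\phi_j$ have disjoint supports. Hence
$\phi=\sum_j\phi_j$ satisfies
$\|\phi\|_{L^1}+\|\phi\|_{L^2}^2\le C|\mathcal J|$.

By Lemma \ref{FK}, the corresponding term is a factor of modulus at most
$e^{C|\mathcal J|}$ times the expectation, in $\one\otimes\Omega$, of an evolution
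with the chosen letters inserted. Undo the conjugation by $\Xi(s)$. For small
$\lambda$, this at most doubles the norm of each letter. The generator becomes
$H-\lambda Y^++V'(s)$, where
\begin{align}
\int_0^\beta\|V'(s)\|\,ds\le C\lambda\tau N\beta+C|\mathcal J| .
\end{align}
The first term comes from the conjugation and the $\hat V_x$. The second comes from
$(\mathsf C\phi)\cdot q$ and from the terms $\lambda n_0Z_x$ missing in the blocks of
$\mathcal J$.

All operators involved preserve $\mathcal K$, which contains $\one\otimes\Omega$. Let
$E^+$ be the bottom of the spectrum of $H-\lambda Y^+$ on $\mathcal K$. On
$\mathcal K$, the evolution over an interval has norm at most
$\exp\int(-E^++\|V'(s)\|)ds$. There are at most $N\beta/\tau$ blocks. Summing with
(\ref{Err}), we arrive at
\begin{align}
\Ex\,\la\one,\Phi^+[\mathcal M]\one\ra
\le2^Ne^{-\beta E^++C\lambda\tau N\beta}(1+C\eta)^{N\beta/\tau}
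\le2^Ne^{-\beta(E^+-C\lambda\sqrt\tau N)} .
\end{align}
The vectors $\psi\otimes\Omega_f$ are total. Letting $\beta\to\infty$ in
(\ref{Lower}) therefore gives
$\inf\spec(H-\lambda Y)\ge E^+-C\lambda\sqrt\tau N$. Choose $\tau$ with
$C\sqrt\tau\le\eps$, and then choose $\lambda_0$. $\Box$

\subsection{Comparison states}

From now on, $\Lambda$ is connected. In case (b), $\bS_x\cdot\bS_y$ need not be
admissible, and we first show how to approximate it. For a cell $V$, let $\Pi_V$ be
the projection onto the states whose total spin $S$ in $V$ and charge
$Q=\sum_{x\in V}q_x$ satisfy $2S+|Q|=|V|$.

\begin{lemm}\label{Sat}
Assume case {\rm (b)} and $N\ge2$, and take the partition given there for
$\eps\le1$.
\begin{itemize}
\item[{\rm (i)}] For $x,y\in V$, the operator $(1-\Pi_V)\bS_x\cdot\bS_y$ lies in the
algebra generated by the bond operators in $V$. It is self-adjoint and commutes with
$J$ and all $q_z$.
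\item[{\rm (ii)}] If $\rho(H)\le E+\sqrt\eps N$, then
$\sum_V|V|\rho(\Pi_V)\le C\sqrt\eps N$.
\end{itemize}
\end{lemm}
{\it Proof.} (i) We use skew Howe duality \cite{Howe}. Under
$\mathfrak{gl}_V\oplus\mathfrak{gl}_2$, the electron Fock space of $V$ is the sum of
the spaces $M_{n_1,n_2}\otimes\mathbb C^{n_1-n_2+1}$ over $|V|\ge n_1\ge n_2\ge0$.
Here $n_1+n_2$ is the electron number and $n_1-n_2=2S$. The $\mathfrak{sl}_V$-module
$M_{n_1,n_2}$ is irreducible with highest weight $\varpi_{n_1}+\varpi_{n_2}$, where
the $\varpi_i$ are the fundamental weights and $\varpi_0=\varpi_{|V|}=0$.

The range of $1-\Pi_V$ corresponds to $0<n_2\le n_1<|V|$. Each of these modules is
inequivalent to all the others in the sum. Since $V$ is connected, its bond
operators generate $\mathfrak{sl}_V$. Their associative algebra thus contains every
operator that commutes with $\mathfrak{gl}_2$ and vanishes on the range of $\Pi_V$.
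The other claims hold because $\Pi_V$ is a function of $\bS_V^2$ and $Q^2$.

(ii) Let $H_V$ be defined by restricting $t,U,g$ to $V$, and let $E_V$ be its ground
state energy. Its effective interaction is again nonnegative. Each multiplet in the
range of $\Pi_V$ contains a vector $W$ with $0$ or $|V|$ up-spin electrons. In
$\cU W=vWv^*$, the left factor acts on such a $W$ by a phase. Hence
$\|\cU W\|\le\la\one,\cU\one\ra^{1/2}\|W\|$. Also,
$\Ex\la\one,\cU(\beta,0)\one\ra\le2^{|V|}e^{-\beta E_V}$. By Lemma \ref{FK} and the
Cauchy--Schwarz inequality, $H_V\ge E_V/2$ on the range of $\Pi_V$.

Next, $E_V\le-c(|V|-1)$ with $c>0$. To see this, start from $\one\otimes\Omega$ and
choose at least $(|V|-1)/(2\kappa^2)$ disjoint bonds. On each, admix a doubly
occupied and empty pair with a small amplitude $\alpha$ and a suitable phase. The
kinetic energy decreases linearly in $\alpha$, while the interaction is
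$O(\alpha^2)$ per bond. Thus $H_V-E_V\ge\frac c2(|V|-1)\Pi_V$.

Both $\rho$ and the product of the ground states of the $H_V$ have at most $CN$
phonons on average. In such states, $H-\sum_VH_V$ has expectation at most
$C\sqrt\eps N$ in modulus, by the Cauchy--Schwarz inequality. Hence
$\sum_V\rho(H_V-E_V)\le C\sqrt\eps N$. At most $\kappa\eps N$ cells consist of one
site, and (ii) follows. $\Box$
\medskip

We now consider sequences of systems with $N\to\infty$ and suppress the index. A
sequence of states $\rho$ is \emph{low} if $\rho(H)=E+o(N)$.

\begin{Prop}\label{Comp}
Let $\rho$ be low and let $|\partial D|=o(N)$. There is a sequence of states $\rho'$
such that
\begin{align}
&\sum_{\mathrm{dist}(x,y)\le R}
\big|\rho'(\bS_x\cdot\bS_y)-\rho(\bS_x\cdot\bS_y)\big|=o(N)
\quad\mbox{for every $R$},\label{C1}\\
&\sum_x\big(|\rho(\bS_x)|-\rho'(m_x^{(1)})\big)_+=o(N),\label{C2}\\
&\rho'(S_D^{(1)})=\cS(D),\qquad\rho'(S_{D^c}^{(1)})=\cS(D^c).\label{C3}
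\end{align}
\end{Prop}
{\it Proof.} Delete the bonds of $\partial D$ from $t$. This changes $H$ by $o(N)$ in
norm, so the low sequences are the same, and we keep the notation $H$ and $E$. Fix
$R$ and a small $\eps>0$. For $\mathrm{dist}(x,y)\le R$, define $Z_{xy}$ as follows.
\begin{itemize}
\item In case (a), $Z_{xy}=\bS_x\cdot\bS_y$ if $x$ and $y$ are still joined by a path
of length at most $R$.
\item In case (b), $Z_{xy}=(1-\Pi_V)\bS_x\cdot\bS_y$ if $x$ and $y$ lie in a cell $V$
that has lost no bond.
\item Otherwise, $Z_{xy}=0$.
\end{itemize}
For $z_{xy}\in[-1,1]$, the sum $Z=\sum z_{xy}Z_{xy}$ is admissible, with a range
independent of $N$. In case (b) this is Lemma \ref{Sat}. In case (a) it follows from
$\bS_x^2=\frac34(1-q_x^2)$ and
\[
4\bS_x\cdot\bS_y=1-q_xq_y-\{T_{xy},T_{yx}\}\qquad(x\ne y),
\]
since $T_{xy}$ is an iterated commutator along a path. Moreover, every state
$\tilde\rho$ with $\tilde\rho(H)\le E+2\eps N$ satisfies
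\begin{align}
\sum_{\mathrm{dist}(x,y)\le R}\big|\tilde\rho(Z_{xy}-\bS_x\cdot\bS_y)\big|
\le C_R\sqrt\eps N+o(N).\label{App}
\end{align}

Write $\mu_x^\perp\ee_x$ for the projection of $\rho(\mm_x)$ onto the $1$--$2$ plane,
where $\mu_x^\perp\ge0$ and $\ee_x$ is a unit vector in that plane. Take
$\bm h_x=u_x\ee_x+v_x(0,0,1)$ with $u_x\in[0,1]$ and $v_x\in[-1,1]$. By Proposition
\ref{Key}, for each $(z,u,v)$ there is a state $\tilde\rho$ with
\[
\rho(Y)-\tilde\rho(Y^+)+\lambda_0^{-1}\big(\tilde\rho(H)-E\big)\le\eps N+o(N).
\]
The left side is affine in $\tilde\rho$, and affine and continuous in $(z,u,v)$,
which ranges over a compact convex set. By the minimax theorem \cite{Fan}, for large
$N$ a single $\tilde\rho$ makes it at most $2\eps N$ for all $(z,u,v)$. Taking the
supremum, we get
\begin{align*}
&\sum\big|\rho(Z_{xy})-\tilde\rho(Z_{xy})\big|
+\sum_x\big(\mu_x^\perp-\tilde\rho(m_x^{(1)})\big)_+\\
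&\qquad+\sum_x\big|\rho(m_x^{(3)})-\tilde\rho(m_x^{(3)})\big|
+\big(\tilde\rho(H)-E\big)\le2\eps N .
\end{align*}
By (\ref{App}) and a diagonal choice of $R$ and $\eps$, we obtain a low sequence
$\tilde\rho$ which satisfies (\ref{C1}) and for which the second and third sums are
$o(N)$.

Rotate $\tilde\rho$ by $\pi/2$ about the first axis. The projection of its mean spin
at $x$ onto the $1$--$2$ plane then has length at least $|\rho(\bS_x)|$, up to a total
error $o(N)$. Repeat the construction for this sequence, now with $v=0$ and
$\mathcal K=\mathcal H^\circ$. The result $\rho'$ satisfies (\ref{C1}) and (\ref{C2}).
It satisfies (\ref{C3}) because $D$ and $D^c$ are unions of components of the cut
lattice. $\Box$
\medskip

Put $\mm_I=|I|^{-1}\sum_{x\in I}\mm_x$. For a partition $\mathcal Q$ of $\Lambda$, let
\begin{align}
\Var_\rho(\mathcal Q)=\sum_{I\in\mathcal Q}\frac{|I|}N
\big(\rho(\mm_I^2)-|\rho(\mm_I)|^2\big).
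\end{align}
We call a sequence $\rho$ \emph{clustering} if, for each $\eps>0$, there are
partitions $\mathcal Q$ into sets whose diameters are bounded independently of $N$,
such that $\limsup\Var_\rho(\mathcal Q)\le\eps^2$.

\begin{Prop}\label{Struct}
Let $\rho$ be low and clustering. Put $\bmu_x=\rho(\mm_x)$ and $\nu_x=|\bmu_x|$. Then
\begin{align}
&\sum_{\mathrm{dist}(x,y)\le R}(\nu_x\nu_y-\bmu_x\cdot\bmu_y)=o(N)
\quad\mbox{for every $R$},\label{Col}\\
&\sum_{x\in D}\gamma_x\nu_x=\cS(D)+o(N)
\quad\mbox{whenever $|\partial D|=o(N)$}.\label{Sum}
\end{align}
\end{Prop}
{\it Proof.} Take $\rho'$ from Proposition \ref{Comp} and put
$\nu_x'=\rho'(m_x^{(1)})$. Fix $\eps\le1$ and corresponding partitions $\mathcal Q$.
Let $\bmu_I$, $\nu_I$ and $\nu_I'$ be the averages over $I\in\mathcal Q$. We write
$\lesssim$ for an inequality up to a nonnegative error whose average, with weights
$|I|/N$, is at most $C\eps+o(1)$. By (\ref{C2}), (\ref{C1}) and clustering,
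\begin{align}
|\bmu_I|\le\nu_I\lesssim\nu_I'\le\rho'(\mm_I^2)^{1/2}
\lesssim\rho(\mm_I^2)^{1/2}\lesssim|\bmu_I| .\label{Chain}
\end{align}
So all these quantities agree up to such errors. Since $\eps$ is arbitrary,
(\ref{C2}) yields $\sum_x|\nu_x'-\nu_x|=o(N)$. With (\ref{C3}), this proves
(\ref{Sum}).

It also follows from (\ref{Chain}) that
$\rho'\big((\mm_I-(|\bmu_I|,0,0))^2\big)\lesssim0$. For $x\in I$ and
$\mathrm{dist}(x,y)\le R$, the Cauchy--Schwarz inequality and (\ref{C1}) now give
\begin{align}
\bmu_y\cdot\bmu_I\approx\rho(\mm_y\cdot\mm_I)\approx\rho'(\mm_y\cdot\mm_I)
\approx\nu_y'|\bmu_I|\approx\nu_y|\bmu_I| .\label{Frame}
\end{align}
The errors, summed over all such $(x,y)$, are at most $C_R\sqrt\eps N+o(N)$. If
$|\bmu_I|\ge\eps^{1/4}$, put $\ee=\bmu_I/|\bmu_I|$ and use
\[
\nu_x\nu_y-\bmu_x\cdot\bmu_y
\le2\nu_y(\nu_x-\bmu_x\cdot\ee)+2\nu_x(\nu_y-\bmu_y\cdot\ee).
\]
By (\ref{Frame}), which includes the case $y=x$, these sets $I$ contribute at most
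$C_R\eps^{1/4}N+o(N)$ to (\ref{Col}). The same bound holds for the other sets,
because the summand is at most $\nu_x$ and $\nu_I\lesssim|\bmu_I|$. $\Box$

\subsection{Proof of Theorem \ref{Main}}

We first make a low sequence clustering by measuring a few spins. The ordering of the
sites and the comparison of two lengths follow \cite{Fau}. Conditioning on sparse
random measurements is familiar from \cite{BH}.

\begin{lemm}\label{Pure}
Let $\rho$ be low and let $\eps>0$. Along a subsequence, there are low and clustering
states $\tilde\rho$ with
$\tilde\rho(S_\Lambda^{(3)})\ge\rho(S_\Lambda^{(3)})-\eps N-o(N)$.
\end{lemm}
{\it Proof.} The sites of a connected graph can be ordered so that consecutive ones
have distance at most three \cite{Sek}. Let $\mathcal Q_k$ be the partition into runs
of $2^k$ consecutive sites, the last run possibly being shorter. Put
$\varphi_k=N^{-1}\sum_{I\in\mathcal Q_k}|I|\rho(\mm_I^2)$. For $k\le l$ and
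$I\in\mathcal Q_k$, let $I'\in\mathcal Q_l$ be the run containing $I$. Then
\begin{align}
\sum_{I\in\mathcal Q_k}\frac{|I|}N\rho\big((\mm_I-\mm_{I'})^2\big)
=\varphi_k-\varphi_l .\label{Mart}
\end{align}
Along a subsequence, each $\varphi_k$ has a limit $\bar\varphi_k$, and
$\bar\varphi_k\downarrow\bar\varphi$. Let $l\to\infty$ with $N$ so slowly that
$2^l\le N$ and $\varphi_l\to\bar\varphi$. Put $\pi_l=2^{-l/2}$.

Independently at each site $x$, measure $S_x^{(1)}$, $S_x^{(2)}$ or $S_x^{(3)}$, each
with probability $\pi_l$, and otherwise do nothing. Let $\tilde\rho$ be the state
conditioned on the choices and the outcomes. The measurements commute with $H_1$. So
they change the mean energy and the mean total spin by $O(\pi_lN)$.

Let $\hat m_{I'}^{(a)}$ be $(\pi_l|I'|)^{-1}$ times the sum of $m_x^{(a)}$ over the
sites of $I'$ at which component $a$ is measured. It has a definite value in
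$\tilde\rho$. Averaging over the choices gives
$\Ex\,\rho\big((m_{I'}^{(a)}-\hat m_{I'}^{(a)})^2\big)\le(\pi_l|I'|)^{-1}$. Omitting
the measured sites from $m_I^{(a)}$ changes it by $O(\pi_l)$ in mean square norm.
After this omission, its difference with $\hat m_{I'}^{(a)}$ commutes with all the
measurements, so the mean square of the difference can be computed in $\rho$. Together
with (\ref{Mart}), this shows that for each $k$,
\begin{align}
\limsup\,\Ex\,\Var_{\tilde\rho}(\mathcal Q_k)\le C(\bar\varphi_k-\bar\varphi).
\end{align}

Choose $k_i$ with $C\sum_i2^i(\bar\varphi_{k_i}-\bar\varphi)<\eps/2$. By Markov's
inequality, there is an event of probability at least $1-\eps$ on which the excess
energy is $o(N)$ and $\Var_{\tilde\rho}(\mathcal Q_{k_i})\le2^{-i}$ for all
$i\le i_N$, where $i_N\to\infty$ slowly. Since $\|S_\Lambda^{(3)}\|=N/2$, some outcome
in this event has the required spin. $\Box$

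\begin{flushleft}
{\it Completion of the proof of Theorem \ref{Main}}
\end{flushleft}
(i) Suppose that the assertion fails for some $\eps$. By rotation invariance and Lemma
\ref{Pure}, there is a low and clustering sequence with
\begin{align}
\rho(S_\Lambda^{(3)})\ge S_*(\eps)+\eps N/2 .\label{Contra}
\end{align}
We construct a sparse cut from the direction of $\bmu_x$. Let $\Delta\ge0$ be the
graph Laplacian of $\Lambda$, and put $P=1-\Delta/(2\kappa^2)$. This matrix is
symmetric, stochastic and positive semidefinite. Let $k\to\infty$ so slowly that
(\ref{Col}) holds with $R=k$. With $\eta=\eps/8$, put
\begin{align}
u=P^k\mu^{(3)},\qquad v=P^k\nu,\qquad f_x=\frac{u_x}{\max(v_x,\eta)}\in[-1,1].
\end{align}
Since $\|\Delta P^{2k}\|\le C/k$, we have
\begin{align}
\sum_{\mathrm{bonds}\ \{x,y\}}|f_x-f_y|=o(N).\label{Slow}
\end{align}
From (\ref{Col}) and the identity
$|\nu_x\bmu_y-\nu_y\bmu_x|^2=2\nu_x\nu_y(\nu_x\nu_y-\bmu_x\cdot\bmu_y)$, we get
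$\sum_x|\nu_xu_x-v_x\mu_x^{(3)}|=o(N)$. To treat the sites with $v_x\le\eta$, let
$\tilde\nu$ equal $\nu$ there and vanish elsewhere. Then
\[
N^{-1}\Big(\sum_x\tilde\nu_x\Big)^2\le\la\tilde\nu,P^k\tilde\nu\ra
\le\eta\sum_x\tilde\nu_x ,
\]
so $\sum_x\tilde\nu_x\le\eta N$. It follows that
$\sum_x|\mu_x^{(3)}-f_x\nu_x|\le2\eta N+o(N)$. With $D_a=\{x:f_x>a\}$, this gives
\begin{align}
\rho(S_\Lambda^{(3)})\le\frac12\int_{-1}^1
\Big(\sum_{x\in D_a}\gamma_x\nu_x-\sum_{x\notin D_a}\gamma_x\nu_x\Big)da
+2\eta N+o(N).
\end{align}
By (\ref{Slow}), $\int|\partial D_a|\,da=o(N)$. Hence we can choose $a$ such that
$|\partial D_a|=o(N)$ and the integrand is at least its mean minus $o(N)$. Applying
(\ref{Sum}) to $D_a$ and its complement, we obtain
\[
\rho(S_\Lambda^{(3)})\le\cS(D_a)-\cS(D_a^c)+\eps N/4+o(N)
\le S_*(\eps)+\eps N/4+o(N).
\]
This contradicts (\ref{Contra}).

(ii) Suppose that the assertion fails along a sequence with $\delta\to0$. The states
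are then low. Let $D$ attain $S_*(\delta)$, and take $\rho'$ from Proposition
\ref{Comp}. The sets $V$ that meet both $D$ and $D^c$ contain $o(N)$ sites in total.
So (\ref{C3}) gives $\sum_V|\rho'(S_V^{(1)})|\ge S_*(\delta)-o(N)$. By (\ref{C1}) and
the Cauchy--Schwarz inequality,
\[
\sum_V\frac{\rho(\bS_V^2)}{|V|}\ge\sum_V\frac{\rho'(S_V^{(1)})^2}{|V|}-o(N)
\ge\frac{S_*(\delta)^2}N-o(N),
\]
which is a contradiction.

For the optimality, let $D$ attain $S_*(\eta)$ and delete the bonds of $\partial D$.
This changes $H$ by at most $2\kappa\eta N$ in norm. By Proposition \ref{Key} with
$\lambda=0$, the new Hamiltonian has a ground state in $\mathcal H^\circ$. It is
invariant under separate spin rotations in $D$ and $D^c$. Hence it has a half-filled
ground state with $S_\Lambda^{(1)}=S_*(\eta)$. In this state,
$\rho(H)\le E+4\kappa\eta N$. The case $\eta=0$ shows that $E$ is attained at
half-filling. $\Box$

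\subsection{Proofs of Theorem \ref{Inf} and Corollary \ref{Mag}}

Regard the restrictions of an ergodic ground state to boxes as states on the tori.
They form a low sequence by definition. In an ergodic state, the variance of the
average of a local observable over a large cube tends to zero \cite[Section 4.3]{BR}.
So the sequence is clustering, and Proposition \ref{Struct} applies.

The summands in (\ref{Col}) are nonnegative and translation invariant, so each of them
vanishes. Hence $\bmu_x=\nu_x\ee$ with a common unit vector $\ee$. Taking $D=\Lambda$
in (\ref{Sum}) gives $\sum_{x\in\Gamma}\gamma_x\nu_x=\cS(\Gamma)$. This proves Theorem
\ref{Inf}. $\Box$
\medskip

By the last part of Theorem \ref{Main}, $H$ has a ground state with
$S_\Lambda^{(3)}=sN$. A state $\rho$ as in Corollary \ref{Mag} therefore satisfies
\[
0\le\rho(H)-E\le h\big(\rho(S_\Lambda^{(3)})-sN+\eps N\big)\le2hN .
\]
This gives $\rho(S_\Lambda^{(3)})\ge(s-\eps)N$. For small $h_0$, the upper bound
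follows from Theorem \ref{Main} (i) and (\ref{Per}). $\Box$

\end{document}
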